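\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Ifix}{\mathrm{I}_{\mathrm{fix}}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dz}{\Delta_0^{\ast}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\cl}[1]{\par\smallskip\noindent\textup{\textbf{(#1)}}~}
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\medskip}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Isomorphism Types of Fixed Point Sets of\\ Self-embeddings of Models of Arithmetic}
\author{Claude}
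\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study which structures occur, up to isomorphism, as fixed point sets of self-embeddings of a given countable nonstandard model $M$ of $\IS_1$.

\medskip\noindent Let $I$ be a proper cut of $M$ closed under exponentiation, and let $N$ be a countable model of $\mathrm{I}\Delta_0+\mathrm{Exp}$ that has $I$ as an initial segment. A self-embedding $j$ of $M$ \emph{realizes} $(I,N)$ if $I$ is the longest initial segment that $j$ fixes pointwise, and the fixed point set of $j$ is isomorphic to $N$ over $I$. A \emph{cap} of $N$ is a countable model of $\mathrm{I}\Delta_0+\mathrm{Exp}$ that extends $N$ non-cofinally, end extends $I$, codes only subsets of $I$ that $M$ codes, and carries an automorphism with fixed point set $N$. Consider two conditions.

\cl{T} For some $a\in M$, every $\Sigma_1$-formula over $I$ that holds of $a$ in $M$ has arbitrarily large solutions in $N$.
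\cl{S} $\SSy_I(N)\subseteq\SSy_I(M)$, with equality unless $I$ is strong in $M$.

\head{Theorem A.}\emph{The following are equivalent:}
\cl{1} \emph{A self-embedding of $M$ with bounded fixed point set realizes $(I,N)$.}
\cl{2} \emph{Conditions} (T) \emph{and} (S) \emph{hold, and $N$ has a cap.}
\cl{3} \emph{A proper initial self-embedding of $M$ realizes $(I,N)$.}

\head{Theorem B.}\emph{If no cut contained in $I$ is definable in $N$, then $N$ is realized in this way iff} (T) \emph{and} (S) \emph{hold.}

\head{Theorem C.}\emph{$M$ has continuum many pairwise non-isomorphic bounded $\Sigma_1$-elementary submodels that are not isomorphic to the fixed point set of any self-embedding of $M$.}

\medskip\noindent Theorem C answers a question of Bahrami and Enayat negatively for every $M$. We also classify the ``short'' fixed point sets. Their three theorems on fixed points follow from these classifications and Ressayre's theorem.
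\end{abstract}

\sect{1.~INTRODUCTION}

Friedman \cite{Fr} showed that each countable nonstandard model of $\PA$ is isomorphic to one of its proper initial segments. The same is true for $\IS_1$, by work of Ressayre and of Dimitracopoulos and Paris \cite{DP}. For a self-embedding $j$, write $\Fix(j)$ for its set of fixed points and $\Ifix(j)$ for the longest initial segment contained in $\Fix(j)$. Our starting point is the following.

\begin{stmt}{1.1.~Theorem.}
Let $I$ be a proper cut of a countable nonstandard $M\models\IS_1$, and let $j$ range over the proper initial self-embeddings of $M$.
\cl{a} \textup{(Bahrami--Enayat \cite{BE})} Some $j$ has $\Ifix(j)=I$ iff $I$ is closed under exponentiation.
\cl{b} \textup{\cite{BE}} Some $j$ has $\Fix(j)=I$ iff $I$ is strong and $I\prec_{\Sigma_1}M$.
\cl{c} \textup{\cite{BE}} Some $j$ fixes exactly the $\Sigma_1$-definable elements iff $\mathbb N$ is strong.
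\cl{d} \textup{(Bahrami \cite{Ba})} If $I$ is strong, then each $\Sigma_1$-elementary submodel of the form $\{(a)_i:i\in I\}$ is $\Fix(j)$ for some $j$.
\end{stmt}

Parts (b)--(d) concern fixed point sets that are enumerated along a strong cut. For automorphisms of a countable recursively saturated $M\models\PA$, all fixed point sets are known up to isomorphism. If $\mathbb N$ is not strong, each is isomorphic to $M$ (Kossak \cite{Ko}). If $\mathbb N$ is strong, every elementary submodel occurs (Enayat \cite{En07}; see \cite{Sch} for work on other structures). Bahrami and Enayat asked whether Enayat's theorem has a counterpart for self-embeddings \cite[Question 7.6]{BE}. That is, when $\mathbb N$ is strong, must each proper $\Sigma_1$-elementary submodel be isomorphic to the fixed point set of a proper initial self-embedding?

We treat $\Ifix(j)$ and the isomorphism type of $\Fix(j)$ simultaneously, and assume neither saturation nor strength. In the next theorem, and in Sections 4 and 5, $M$ is a countable nonstandard model of $\IS_1$, $I$ is a proper cut of $M$ closed under exponentiation, and $N$ is a countable model of $\mathrm I\Delta_0+\mathrm{Exp}$ having the structure $I$ as an initial segment. We allow $N=I$, and we do not assume that $N$ is a submodel of $M$. We say that $j$ \emph{realizes} $(I,N)$ if $\Ifix(j)=I$ and some isomorphism from $\Fix(j)$ onto $N$ is the identity on $I$. The relevant conditions are these.

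\cl{T} There is $a\in M$ such that each $\Sigma_1$-formula with parameters in $I$ that holds of $a$ in $M$ defines an unbounded subset of $N$.
\cl{S} $\SSy_I(N)\subseteq\SSy_I(M)$, and equality holds if $I$ is not strong in $M$.
\cl{C} $N$ has a \emph{cap}. This is a pair $(K,\sigma)$ such that $K\models\mathrm I\Delta_0+\mathrm{Exp}$ is countable, $N$ is a bounded submodel of $K$, $I$ is a cut of $K$, $\SSy_I(K)\subseteq\SSy_I(M)$, and $\sigma$ is an automorphism of $K$ with $\Fix(\sigma)=N$.

\smallskip\noindent When $M\models\IS_2$, condition (T) says just that $N$ satisfies the $\Pi_2$-theory of $(M,i)_{i\in I}$; see Remark 4.1.3.

\begin{stmt}{1.2.~Theorem.}
\cl{a} A proper initial self-embedding of $M$ realizes $(I,N)$ iff some self-embedding with bounded fixed point set does, iff \textup{(T)}, \textup{(S)} and \textup{(C)} hold.
\cl{b} If no cut contained in $I$ is definable in $N$, then \textup{(C)} can be omitted from \textup{(a)}.
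\cl{c} If $n\in\omega$ and $M\models\IS_{n+1}$, then $M$ has continuum many pairwise non-isomorphic bounded $\Sigma_{n+1}$-elementary submodels that are not isomorphic to the fixed point set of any self-embedding of $M$.
\end{stmt}

Part (b) applies to every $N\models\PA$ other than $I$, and for $I=\mathbb N$ to every recursively saturated $N$. It determines all fixed point sets of proper initial self-embeddings in which $\mathbb N$ is undefinable. For example, if $M\models\PA$, then $(I,M)$ is realized for every $I$ as above. Part (c) shows that the answer to Question 7.6 of \cite{BE} is negative in every model.

We also make (C) explicit for \emph{short} models (Theorem 5.2). This gives Theorem 1.1(b) and (c) as special cases, while Corollary 4.2 strengthens Theorem 1.1(a). We have no explicit form of (C) for an arbitrary $N$; see Question 7.3. Unlike Theorem 1.1(d), our results prescribe $\Fix(j)$ only up to isomorphism.

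Section 2 fixes notation and Section 3 develops the tools. The three parts of Theorem 1.2 are proved in Sections 4, 5 and 6. Section 7 answers Questions 7.4 and 7.5 of \cite{BE} and states what remains open.

\sect{2.~PRELIMINARIES}

Our general reference is \cite{HP}. We use the same letter for a structure and its universe.

\begin{itemize}
\item \emph{Definable} means definable with parameters, unless the parameters are specified. A \emph{cut} is a nonempty initial segment closed under successor; it need not be proper. We write $[H]^n$ for the set of strictly increasing $n$-tuples from $H$. Tuples are coded by Cantor's pairing function $\langle x,y\rangle$, which is increasing in each argument.

\item $\EA$ is $\mathrm I\Delta_0+\mathrm{Exp}$. We expand its models by all functions with $\Sigma_1$ graph that are provably total in $\EA$. A \emph{term} is a term of this language, and a \emph{$\Dz$-formula} is a formula of this language with only bounded quantifiers. We read $\Sigma_0$ and $\Pi_0$ as $\Dz$.

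\item An element $c$ is identified with the set of positions of the ones in its binary expansion. Such sets are \emph{coded}. We write $|c|$ for the internal cardinality of $c$, and $c\res s$ for $c\cap[0,s)$; thus $c\res s<2^s$. For a cut $I$ of $K$, $\SSy_I(K)=\{c\cap I:c\in K\}$.

\item A proper cut $I$ of $M$ is \emph{strong} if for each coded function $f$ with $I\subseteq\mathrm{dom}(f)$ there is $s$ such that, for $i\in I$, $f(i)\notin I$ iff $f(i)>s$.

\item For $n\geq1$, models of $\IS_n$ satisfy $\Sigma_n$-collection $\mathrm B\Sigma_n$. They also satisfy \emph{strong $\Sigma_n$-collection}: for $\varphi\in\Sigma_n$ and any $c$ there is $d$ with
$\forall x<c\,(\exists y\,\varphi\rightarrow\exists y<d\,\varphi)$.
In such models overspill holds for $\Sigma_n$- and $\Pi_n$-formulae, and bounded sets defined by these formulae are coded.

\item $K^n(M;X)$ is the set of elements of $M$ that are $\Sigma_n$-definable with parameters from $X$, and $K^n(M)=K^n(M;\varnothing)$.
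\end{itemize}

The next theorem lists standard facts. Part (b) rests on the provability of the MRDP theorem in $\EA$ (see \cite[Lemma 3.1.1]{BE}). Part (c) comes from the exponentially bounded truth definition for $\Delta_0$-formulae \cite[Sec.~V.5]{HP}. Part (d) is the Erd\H os--Rado bound \cite{ER}, whose proof for a fixed exponent formalizes in $\EA$.

\begin{stmt}{2.1.~Theorem.}
\cl{a} In the expanded language $\EA$ is universally axiomatizable and proves $\Dz$-induction. Each $\Dz$-formula $\beta$ is $\Delta_1$ in $\EA$ and has a term as its characteristic function, and $\{x<a:\beta(x)\}$ is coded by a term in $a$ and the parameters. Cuts closed under exponentiation are closed under all terms.
\cl{b} Embeddings between models of $\EA$ preserve terms and $\Dz$-formulae.
\cl{c} For each length of $\bar x$ there is a $\Dz$-formula $S(i,\bar x,w)$ with the following property. For each $\Dz$-formula $\beta(\bar p,\bar x,z)$ there is a term $\iota(\bar p)$ such that $\EA$ proves
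\[
\exists z\,\beta\rightarrow\exists w\,S(\iota(\bar p),\bar x,w)
\qquad\text{and}\qquad
S(\iota(\bar p),\bar x,w)\rightarrow\exists z<w\,\beta .
\]
\cl{d} For each $n\geq1$ there is a term $r_n$ such that $\EA$ proves: if $|H|\geq r_n(s)$, then each coded colouring of $[H]^n$ with $2^s$ colours has a homogeneous subset of size $s$.
\end{stmt}

\begin{stmt}{2.2.~Theorem.}
Let $M\models\IS_1$ be countable and nonstandard.
\cl{a} \textup{\cite[Thm.~3.1]{BE}} $\Fix(j)\preceq_{\Sigma_1}M$ for every self-embedding $j$ of $M$.
\cl{b} \textup{(Ressayre; see \cite[Thm.~2.9]{BE})} For each $a\in M$, some proper initial self-embedding of $M$ fixes $[0,a]$ pointwise.
\cl{c} \textup{(Kirby--Paris; see \cite[Thm.~2.5]{BE})} A proper cut $I$ is strong iff $(I,\SSy_I(M))\models\ACA$.
\cl{d} \textup{(Paris--Kirby; see \cite[Sec.~IV.1]{HP})} If $M\models\IS_{n+1}$ and $X\subseteq M$, then $K^{n+1}(M;X)$ is a $\Sigma_{n+1}$-elementary submodel of $M$, and hence satisfies $\EA+\IS_n$.
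\end{stmt}

We shall also use that $\ACA$ proves Ramsey's theorem for each standard exponent \cite[Sec.~III.7]{Si}.

\sect{3.~BASIC RESULTS}

The first two results of this section restrict fixed point sets, and the other three are used to construct them. Part (a) of the first adapts an argument from \cite{KKK} and \cite[Thm.~5.1]{BE}.

\begin{stmt}{3.1.~Theorem.}
Let $j$ be a self-embedding of $M\models\EA$, let $F=\Fix(j)$, and let $I\subseteq F$ be a proper cut of $M$.
\cl{a} If $F\setminus I$ is not downward cofinal in $M\setminus I$, then $I$ is strong in $M$.
\cl{b} If $F\setminus I$ is downward cofinal in $M\setminus I$, then $\SSy_I(F)=\SSy_I(M)$.
\end{stmt}

\noindent\textbf{Proof.} (a) Choose $c>I$ with $F\cap[0,c)=I$. Let $f$ be a coded function whose domain includes $I$, and put $g=j(f)$. For $i\in I$ we have $j(f(i))=g(i)$, so $f(i)\in I$ iff $f(i)=g(i)<c$. Let $D$ be the coded set of those $z\in\mathrm{dom}(f)$ for which $f(z)=g(z)<c$ fails. The formula $\forall z\leq s\,(z\in D\rightarrow f(z)>s)$ holds for all $s\in I$. By overspill it holds for some $s>I$, and this $s$ is as required.

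(b) For $c\in M$, the sets $c$ and $j(c)$ agree on $I$, hence below some $s>I$. We may take $s\in F$, and then $c\res s\in F$.\eop

Suppose now that $F=\Fix(j)$ is bounded in $M$. Say that $r\in M$ \emph{represents} $X\subseteq F$ if $X=r\cap F$ and $r\res c\in F$ for all $c\in F$. Write $X_x=\{w:\langle x,w\rangle\in X\}$.

\begin{stmt}{3.2.~Theorem.}
Let $j$ be a self-embedding of $M\models\EA$ whose fixed point set $F$ is bounded.
\cl{a} If $X$ is represented, there is a partial function $m$ coded in $M$ such that, for $x\in F$, $m(x)$ is defined iff $X_x\neq\varnothing$, and then $m(x)=\min X_x$.
\cl{b} If $X$ is represented, then $\{x\in F:X_x\text{ is bounded in }F\}=c\cap F$ for some $c\in M$.
\cl{c} If $F\models\IS_n$, then each Boolean combination of $\Sigma_n$-definable subsets of $F$ is represented.
\end{stmt}

\noindent\textbf{Proof.} Fix $u>F$, and let $r$ represent $X$. Let $s\leq u$ be greatest with $r\res s=j(r)\res s$, and put $Z=r\res s$. Then $s>F$ and $Z\cap F=X$. We observe:
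\begin{center}
$(\dagger)$\quad If a $\Dz$-formula with parameters in $F$ has a solution in $Z$,\\ then its least solution in $Z$ belongs to $F$.
\end{center}
Indeed, that element is both the least solution in $r$ and the least solution in $j(r)$, and $j$ sends the former to the latter.

(a) Let $m(x)=\min Z_x$ whenever $Z_x\neq\varnothing$, and apply $(\dagger)$.

(b) For $x\leq u$ let $g(x)=\max(Z_x\cup\{0\})$. Let $x\in F$. If $g(x)\in F$, then $X_x$ is bounded in $F$. Conversely, suppose $X_x\subseteq[0,d)$ with $d\in F$. Then $Z_x\subseteq[0,d)$ by $(\dagger)$. So $g(x)$ is given by a term in $x$ and $r\res\langle x,d\rangle$, and lies in $F$. The set in question is therefore $\{x\in F:g(x)=j(g)(x)\}$.

(c) A $\Dz$-definable subset of $F$ is represented by the subset of $[0,u)$ with the same definition. Represented sets are closed under Boolean operations. By induction it suffices to show that if $k<n$ and $X$ is $\Pi_k$ and represented, then $\mathrm{dom}(m)$ represents $\{x:X_x\neq\varnothing\}$.

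Given $c\in F$, strong collection in $F$ yields $d\in F$ such that each nonempty $X_x$ with $x<c$ has an element below $d$. The set
\[
p=\{x<c:\exists w<d\ \langle x,w\rangle\in r\res\langle c,d\rangle\}
\]
belongs to $F$. No $\langle x,w\rangle\in X$ satisfies $x<c\wedge x\notin p$, so by $(\dagger)$ no element of $Z$ does. Hence $\mathrm{dom}(m)\res c=p\in F$.\eop

Next we need \cite[Thm.~3.3]{BE} for a target model that satisfies only $\EA$ (compare \cite{DP}). The proof is Friedman's back-and-forth argument, which we include to show that the weaker hypothesis suffices.

\begin{stmt}{3.3.~Theorem.}
Let $M\models\IS_1$ and $K\models\EA$ be countable. Suppose they share a proper cut $I$ closed under exponentiation, and $\SSy_I(M)=\SSy_I(K)$. Let $a\in M$ and $a',b\in K$ be such that for all $i\in I$,
\[
M\models\exists z\,S(i,a,z)\ \Longrightarrow\ K\models\exists z<b\,S(i,a',z).
\]
Then there is an embedding $k$ of $M$ onto an initial segment of $K$ that is the identity on $I$ and satisfies $k(a)=a'$ and $k(M)<b$.
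\end{stmt}

\noindent\textbf{Proof.} Call tuples $\bar a$ from $M$ and $\bar a'$ from $K$ \emph{matched} if $M\models\exists z\,\beta(\bar a,z)$ implies $K\models\exists z<b\,\beta(\bar a',z)$ for each $\Dz$-formula $\beta$ with parameters in $I$. By Theorem 2.1(c) it is enough to check the formulae $S(i,\bar x,z)$ with $i\in I$. So $a$ and $a'$ are matched. Note that if $h$ belongs to either model and $s\in I$, then $h\res s\in I$, and it codes the same set in both models. Suppose $\bar a$ and $\bar a'$ are matched.

\emph{Forth.} Given $c\in M$, choose $h\in K$ with $h\cap I=\{i\in I:M\models\exists z\,S(i,\bar a,c,z)\}$. For $s\in I$, collection gives
$M\models\exists w\,\exists x<w\,\forall i\in h\res s\ \exists z<w\,S(i,\bar a,x,z)$. Therefore
\[
K\models\exists x<b\ \forall i\in h\res s\ \exists z<b\ S(i,\bar a',x,z).
\]
By $\Dz$-overspill this holds for some $s>I$. If $c'$ is a witness for $x$, then $\bar ac$ and $\bar a'c'$ are matched.

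\emph{Back.} Let $c'\leq a'_l$ for some $l$. Choose $h\in M$ with $h\cap I=\{i\in I:K\models\forall z<b\,\neg S(i,\bar a',c',z)\}$. For $s\in I$ we claim that
\[
M\models\exists x\leq a_l\ \forall i\in h\res s\ \forall z\ \neg S(i,\bar a,x,z).
\]
Otherwise collection gives $M\models\exists w\,\forall x\leq a_l\,\exists i\in h\res s\ \exists z<w\,S(i,\bar a,x,z)$. This transfers to $K$ with $w<b$, and taking $x=c'$ contradicts the choice of $h$. By $\Pi_1$-overspill in $M$, the claim holds for some $s>I$. If $c$ is a witness for $x$, then $\bar ac$ and $\bar a'c'$ are matched.

Alternate these steps so that the domain exhausts $M$ and the range is closed downwards. The resulting map preserves quantifier-free formulae with parameters in $I$, and the formula $z=x$ shows that its range lies below $b$.\eop

We now describe a way of extending an automorphism without adding fixed points. It is a version of the iterated ultrapowers of Gaifman \cite{Ga} and Enayat \cite{En06,En07}.

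Let $I$ be a cut of $K\models\EA$ closed under exponentiation, and let $\A$ be a family of subsets of $I$. A filter $\F$ of infinite subsets of $K$ is \emph{$\A$-convergent} if for each term $t(x_1,\dots,x_n)$ with parameters in $K$ there is $X\in\A$ such that
\[
\forall s\in I\ \exists H\in\F\ \forall\bar x\in[H]^n\ \forall i<s\ \ (i\in t(\bar x)\leftrightarrow i\in X).
\]
The members of $\F$ need not be definable in $K$.

\begin{stmt}{3.4.~Theorem.}
Suppose $K$ is countable, $\F$ is $\A$-convergent, and $\sigma$ is an automorphism of $K$ with $\Fix(\sigma)\in\F$. Then there are a countable extension $K^*\models\EA$ of $K$, an automorphism $\sigma^*\supseteq\sigma$ of $K^*$, and $v\in K^*\setminus K$ such that:
\cl{a} $I$ is a cut of $K^*$, and $\SSy_I(K^*)\subseteq\A$.
\cl{b} $\Fix(\sigma^*)=\Fix(\sigma)$.
\cl{c} A $\Dz$-formula with parameters in $K$ holds of $v$ iff the set it defines in $K$ belongs to $\F$.
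\end{stmt}

\noindent\textbf{Proof.} Take new constants $v_m$ for $m\in\mathbb Z$. Let $\Gamma$ consist of the $\Dz$-sentences $\beta(v_{m_1},\dots,v_{m_n})$, with $m_1<\dots<m_n$ and parameters in $K$, such that $\beta$ holds throughout $[H]^n$ for some $H\in\F$. This set is finitely satisfiable in $K$. By convergence for characteristic functions, it decides every $\Dz$-sentence. In a model of $\EA+\Gamma$, let $K^*$ be the substructure generated by $K$ and the $v_m$. Then $K^*\models\EA$, and $v=v_0$ satisfies (c). It lies outside $K$ because $\F$ contains no singleton.

The sets $H$ can be taken inside $\Fix(\sigma)$. So $\Gamma$ is invariant under applying $\sigma$ to the parameters while sending each $v_m$ to $v_{m+1}$. This defines $\sigma^*$.

Let $d=t(c,v_{m+1},\dots,v_{m+n})$ be any element of $K^*$, where $c\in K$. By convergence $d\cap I\in\A$. Moreover, for $s\in I$ the value $t(c,\bar x)\res s$ is constant on some $[H]^n$, so $d\res s\in I$. If $d<s$, then $d=d\res s\in I$. This proves (a).

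Suppose $\sigma^*(d)=d$. Applying $\sigma^*$ $n$ times, we find $H\in\F$ with
\[
t(c,\bar x)=t(\sigma^n(c),\bar y)\qquad\text{for all }(\bar x,\bar y)\in[H]^{2n}.
\]
Fix $(\bar a,\bar b)\in[H]^{2n}$. If $\{x:x>\max\bar a\}\in\F$, then $d=t(c,\bar a)$. Otherwise $\{x:x<\min\bar b\}\in\F$, and $d=t(\sigma^n(c),\bar b)$. In both cases $d\in K$, which proves (b).\eop

For $D\in\A$, call $h:D\to K$ \emph{$\A$-tame} if for each $\Dz$-formula $\beta$ with parameters in $K$,
\[
\{(i,\bar d)\in I\times D^n:K\models\beta(i,h(d_1),\dots,h(d_n))\}\in\A .
\]

\begin{stmt}{3.5.~Lemma.}
Suppose $K$ is countable, $(I,\A)\models\ACA$, $D\in\A$ is unbounded in $I$, and $h:D\to K$ is strictly increasing and $\A$-tame. Then some $\A$-convergent filter contains $h[D\setminus[0,s)]$ for all $s\in I$.
\end{stmt}

\noindent\textbf{Proof.} List the terms with parameters as $t_0,t_1,\dots$. We choose unbounded sets $D=D_0\supseteq D_1\supseteq\cdots$ in $\A$. Suppose $t_m$ is $n$-ary, and let $R\in\A$ be the relation $i\in t_m(h(d_1),\dots,h(d_n))$. Colour $(y,\bar d,\bar e)\in[D_m]^{2n+1}$ by the truth value of
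\[
\forall i<y\ (R(i,\bar d)\leftrightarrow R(i,\bar e)),
\]
and let $D_{m+1}\in\A$ be unbounded and homogeneous. Among $2^y+1$ successive $n$-tuples above $y$, two agree for all $i<y$. So the homogeneous colour is ``true''.

Any two tuples from $[D_{m+1}]^n$ above $y\in D_{m+1}$ now agree for all $i<y$, as we see by comparing both with a later tuple. The set $X$ of those $i$ such that $R(i,\bar d)$ holds for all sufficiently late $\bar d\in[D_{m+1}]^n$ belongs to $\A$. It witnesses convergence of $t_m$ for the filter generated by all the sets $h[D_l\setminus[0,s)]$.\eop

\sect{4.~A CRITERION FOR ARBITRARY FIXED POINT SETS}

Here and in Section 5, $M$, $I$ and $N$ are as in the Introduction, and $\A=\SSy_I(M)$. Our plan is to place an initial copy of $M$ inside a cap so that the automorphism shrinks it. The device of restricting a map of a larger model to such a copy is taken from \cite[Thm.~5.1]{BE}.

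\begin{stmt}{4.1.~Theorem.}
The following are equivalent:
\cl{1} A self-embedding of $M$ with bounded fixed point set realizes $(I,N)$.
\cl{2} Conditions \textup{(T)}, \textup{(S)} and \textup{(C)} hold.
\cl{3} A proper initial self-embedding of $M$ realizes $(I,N)$.
\end{stmt}

Two lemmas precede the proof.

\begin{stmt}{4.1.1.~Lemma.}
If \textup{(S)} and \textup{(C)} hold, then $N$ has a cap $(K,\sigma)$ with $\SSy_I(K)=\A$ and $\Ifix(\sigma)=I$.
\end{stmt}

\noindent\textbf{Proof.} Let $(K_0,\sigma_0)$ be a cap.

\emph{Case 1: $I$ is strong in $M$.} List $\A$ as $X_0,X_1,\dots$. Given a cap $(K_m,\sigma_m)$, let $h(i)$ be the code of $(X_m\cap[0,i))\cup\{i\}$. Then $h:I\to I$ is strictly increasing and belongs to $\A$. It is $\A$-tame, since the restriction to I of any $\Dz$-relation of $K_m$ lies in $\SSy_I(K_m)\subseteq\A$. The filter given by Lemma 3.5 contains $I$, and hence $\Fix(\sigma_m)$. Theorem 3.4 yields a larger cap $(K_{m+1},\sigma_{m+1})$ with an element $v$ such that
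\[
v\cap I=X_m\qquad\text{and}\qquad I<v<K_m\setminus I .
\]
The union $(K,\sigma)$ of this chain is a cap with $\SSy_I(K)=\A$. Each such $v$ is moved and lies below $N\setminus I$, so $\Ifix(\sigma)=I$.

\emph{Case 2: $I$ is not strong in $M$.} By (S), every cap has $I$-standard system $\A$. If $\Ifix(\sigma_0)=I$ we are done. Otherwise take $e>I$ in $K_0$ with $[0,e]\subseteq N$. As in \cite{En06}, call a set $H\subseteq[0,e]$ coded in $K_0$ \emph{large} if $|H|>I$.

Let $H$ be large. For each $d\in K_0\setminus I$, it has a large subset of size at most $d$. Also, given an $n$-ary term $t$ with parameters, overspill gives $s>I$ with $r_n(s)\leq|H|$. So $H$ has a large subset on whose $n$-tuples $t(\bar x)\res s$ is constant. A descending sequence of large sets that deals with every $d$ and every $t$ generates an $\A$-convergent filter containing $N$. Let $(K,\sigma)$ and $v$ be given by Theorem 3.4.

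For $d\in N\setminus I$, take a set $H$ in the sequence with $|H|\leq d$. Then $v\in H$, and $w=|H\res v|$ is below $d$. Since $v$ is given by a term in $H$ and $w$, we have $w\notin K_0$, so $\sigma$ moves $w$. Thus $\Ifix(\sigma)=I$.\eop

The second lemma shows that an automorphism must move the points above its fixed point set a long way.

\begin{stmt}{4.1.2.~Lemma.}
Let $(K,\sigma)$ be a cap of $N$, and suppose $N<u<\sigma(u)$. Let $\psi(y,w)$ be a $\Dz$-formula with parameters in $N$. Suppose that in $K$, $\psi(y,w)$ implies $y<w$, and implies $\psi(y',w')$ whenever $y'\leq y$ and $w'\geq w$. If $N\models\forall y\,\exists w\,\psi(y,w)$, then $K\models\psi(u,\sigma^2(u))$.
\end{stmt}

\noindent\textbf{Proof.} Call a coded set a \emph{run} if it contains $0$ and each later member is the least $w$ with $\psi(y,w)$, where $y$ is the preceding member. By $\Dz$-induction, of any two runs one is an initial part of the other. Let $W$ be the set of maxima of runs. It is $\Dz$-definable with parameters in $N$, so it is $\sigma$-invariant. Moreover $\psi(w,w')$ holds for all $w<w'$ in $W$.

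By hypothesis $W\cap N$ has no greatest element. So $w=\max(W\cap[0,u])$ is not in $N$, and is moved by $\sigma$. Since $\sigma(w)=\max(W\cap[0,\sigma(u)])$, it follows that
\[
u<\sigma(w)\leq\sigma(u)<\sigma^2(w)\leq\sigma^2(u).
\]
Now $\psi(\sigma(w),\sigma^2(w))$ gives the conclusion.\eop

\noindent\textbf{Proof of Theorem 4.1.} Clearly $(3)\Rightarrow(1)$.

For $(1)\Rightarrow(2)$, identify $N$ with $\Fix(j)$. We shall use only that $N$ is bounded and includes $I$. Since $N\preceq_{\Sigma_1}M$, any $a>N$ witnesses (T). Theorem 3.1 gives (S).

Let $K$ be the direct limit of $M\xrightarrow{j}M\xrightarrow{j}\cdots$, with canonical embeddings $e_n=e_{n+1}\circ j$. Then $K\models\EA$. The $e_n$ agree on $N$, which we identify with its image. Thus $N$ is bounded in $K$, $I$ is a cut of $K$, and $\SSy_I(K)=\A$. The rule $\sigma(e_n(x))=e_n(j(x))$ defines an automorphism of $K$, with inverse $e_n(x)\mapsto e_{n+1}(x)$. Its fixed point set is $N$, so (C) holds.

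For $(2)\Rightarrow(3)$, take $(K,\sigma)$ from Lemma 4.1.1, and take $u\in K$ above $N$. Replacing $\sigma$ by its inverse if necessary, assume $u<\sigma(u)$. Let $a$ witness (T), and choose $h\in K$ with
\[
h\cap I=\{i\in I:M\models\exists z\,S(i,a,z)\}.
\]
Let $\psi_s(y,w)$ be the formula
\[
\exists x\,\bigl(y<x<w\ \wedge\ \forall i\in h\res s\ \exists z<w\ S(i,x,z)\bigr).
\]
For $s\in I$ the parameter $h\res s$ lies in $I$. By collection, $a$ satisfies the $\Sigma_1$-formula $\exists w\,\forall i\in h\res s\ \exists z<w\,S(i,x,z)$ in $M$. So (T) gives $N\models\forall y\,\exists w\,\psi_s(y,w)$, and Lemma 4.1.2 gives $K\models\psi_s(u,\sigma^2(u))$. By overspill the last statement holds for some $s>I$. Let $a'$ be a corresponding witness for $x$.

Theorem 3.3, with $b=\sigma^2(u)$, now gives an isomorphism $k$ over $I$ from $M$ onto an initial segment $M'$ of $K$ such that $u\in M'$ and $\sigma^2(u)\notin M'$. Hence $\sigma(M')\not\subseteq M'$. Both sets are initial segments, so $\sigma^{-1}(M')\subsetneq M'$. Therefore
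\[
j=k^{-1}\circ\sigma^{-1}\circ k
\]
is a proper initial self-embedding of $M$. Since $N\subseteq M'$, the map $k$ carries $\Fix(j)$ onto $N$, and $\Ifix(j)$ onto $\Ifix(\sigma)=I$.\eop

\head{4.1.3.~Remark.}Condition (T) holds whenever $N$ is a bounded $\Sigma_1$-elementary submodel of $M$. It always implies that $N$ satisfies the $\Pi_2$-theory of $(M,i)_{i\in I}$: if $M\models\forall y\,\exists z\,\beta$, apply (T) to the formula $\exists w\,\forall y<x\,\exists z<w\,\beta$.

If $M\models\IS_2$, the converse holds as well. Strong $\Sigma_2$-collection gives an $a$ that lies above every bounded set of the form $\{x:\exists z\,S(i,x,z)\}$ with $i\in I$. Each $\Sigma_1$-formula over $I$ that holds of $a$ then defines an unbounded subset of $M$, and this is a $\Pi_2$ fact.

\begin{stmt}{4.2.~Corollary.}
Let $j$ be a self-embedding of $M$ with bounded fixed point set. For every cut $I\subseteq\Fix(j)$ closed under exponentiation, some proper initial self-embedding realizes $(I,\Fix(j))$.
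\end{stmt}

\noindent\textbf{Proof.} The proof of $(1)\Rightarrow(2)$ above applies.\eop

In view of Theorem 2.2(b), this strengthens the existence statement in Theorem 1.1(a).

\sect{5.~TWO EXPLICIT CLASSIFICATIONS}

Say that an expansion $\mathfrak N$ of $N$ in a countable language \emph{overspills $I$} if every cut definable in $\mathfrak N$ has an element above $I$. Equivalently, no cut contained in $I$ is definable. This implies $N\neq I$.

\begin{stmt}{5.1.~Theorem.}
If $N$ overspills $I$, then the following are equivalent:
\cl{1} A self-embedding of $M$ with bounded fixed point set realizes $(I,N)$.
\cl{2} Conditions \textup{(T)} and \textup{(S)} hold.
\cl{3} A proper initial self-embedding of $M$ realizes $(I,N)$.
\end{stmt}

For $N\models\PA$, Gaifman's minimal types \cite{Ga} provide a cap. In general $N$ may fail even $\mathrm B\Sigma_1$, so we cannot rely on definable homogeneous sets. We add homogeneous sets by forcing instead. The expansions are not required to satisfy any induction; we only keep them overspilling $I$.

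\begin{stmt}{5.1.1.~Lemma.}
Let $\mathfrak N$ overspill $I$. Let $\mathbb P$ be a nonempty partial order definable in $\mathfrak N$, with a uniformly definable set $G_\pi$ for each $\pi\in\mathbb P$, such that $\pi'\leq\pi$ implies $G_{\pi'}\supseteq G_\pi$. If $\pi_0\geq\pi_1\geq\cdots$ meets every definable dense set and $G=\bigcup_mG_{\pi_m}$, then $(\mathfrak N,G)$ overspills $I$.
\end{stmt}

\noindent\textbf{Proof.} Call such sequences \emph{generic}. By countability, every finite descending sequence extends to a generic one. Define forcing in the usual way. A condition $\pi$ forces an old atomic sentence iff it is true, and forces $G(t)$ iff $t\in G_\pi$. It forces a disjunction or an existential sentence iff it forces a disjunct or an instance. It forces $\neg\varphi$ iff no $\pi'\leq\pi$ forces $\varphi$. For each fixed formula this relation is definable in $\mathfrak N$. By external induction on formulae, a sentence holds in a generic expansion iff some member of the sequence forces it.

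Suppose $\varphi(x)$ defines a cut in $(\mathfrak N,G)$, and let $\pi=\pi_m$ force that it does. The set $J=\{a:\pi\Vdash\neg\neg\varphi(a)\}$ is definable in $\mathfrak N$. It is the intersection of the sets defined by $\varphi$ in all generic expansions through $\pi$. Each of these sets is a cut, so $J$ is a cut. Hence $J$ has an element above $I$, and this element satisfies $\varphi$ in $(\mathfrak N,G)$.\eop

The next proof combines the Erd\H os--Rado reduction of the exponent \cite{ER} with conditions of Mathias type and Solovay's method of shortening cuts.

\begin{stmt}{5.1.2.~Lemma.}
Let $\mathfrak N$ overspill $I$. Let $Y$ be an unbounded definable set and $\rho(i,x_1,\dots,x_n)$ a formula with parameters, where $n\in\omega$. Then there are an expansion of $\mathfrak N$ that overspills $I$, an unbounded $H\subseteq Y$ definable in it, and $r,s\in N$ with $s>I$, such that
\[
\rho(i,\bar x)\leftrightarrow i\in r\qquad\text{for all }i<s\text{ and }\bar x\in[H]^n.
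\]
\end{stmt}

\noindent\textbf{Proof.} We use induction on $n$, for all $\mathfrak N$ at once. For $n=0$, the set of $s$ such that $\{i<s:\rho(i)\}$ is coded is a definable cut, so it has an element above $I$.

Assume the result for $n$, and consider $\rho(i,\bar x,y)$ with $\bar x$ of length $n$. A \emph{question} is a pair $(i,\bar x)$. Call a coded $\{0,1\}$-valued function $q$ on a set of questions \emph{viable} if the set
\[
Y_q=\{y\in Y:\ \forall(i,\bar x)\in\mathrm{dom}(q)\ \ (\rho(i,\bar x,y)\leftrightarrow q(i,\bar x)=1)\}
\]
is unbounded. The empty function is viable. Let $R$ be the definable set of those $k$ such that, for each viable $q$ and each coded set $D$ of at most $k$ questions, $q$ has a viable extension with domain $\mathrm{dom}(q)\cup D$.

The set $R$ is closed downwards. It contains $1$, since a union of two bounded sets is bounded. It is closed under addition, since we can split $D$ into two parts and extend twice. Consequently
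\[
C=\{k:\forall m\in R\ \ km\in R\}
\]
is a definable cut that is contained in $R$ and closed under multiplication. Fix $s\in C$ above $I$.

A \emph{condition} is a pair $(p,q)$ such that:
\begin{itemize}
\item $p$ is a coded subset of $Y$, and $|p|\in C$;
\item $q$ is viable and has domain $[0,s)\times[p]^n$;
\item $\rho(i,\bar x,y)\leftrightarrow q(i,\bar x)=1$ holds for all $i<s$ and $(\bar x,y)\in[p]^{n+1}$.
\end{itemize}
Order conditions by reverse inclusion in both coordinates, and put $G_{(p,q)}=p$. Since $s\in R$, there is a condition with $p=\varnothing$.

Given a condition $(p,q)$ and $a\in N$, choose $y\in Y_q$ above $a$ and above all members of $p$. Put $p'=p\cup\{y\}$. The set $[0,s)\times[p']^n$ has at most $s(|p|+1)^n$ elements, and this number lies in $C$. So $q$ has a viable extension $q'$ to that set. As $y\in Y_q$, the pair $(p',q')$ is a condition. Thus the conditions that have a point above $a$ are dense.

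Let $G\subseteq Y$ be generic. It is unbounded, and $(\mathfrak N,G)$ overspills $I$ by Lemma 5.1.1. For $i<s$ and $\bar x\in[G]^n$, the truth value of $\rho(i,\bar x,y)$ is the same for all $y\in G$ above $\bar x$. Apply the induction hypothesis to $(\mathfrak N,G)$, the set $G$, and the formula $\exists y\in G\,(y>\bar x\wedge\rho(i,\bar x,y))$. If this yields $H$, $r$ and $s'$, then $H$, $r$ and $\min(s,s')$ are as required.\eop

\noindent\textbf{Proof of Theorem 5.1.} By Theorem 4.1 it suffices to derive (C) from (S). List the terms with parameters in $N$ as $t_0,t_1,\dots$. Apply Lemma 5.1.2 successively to the formulae $i\in t_m(\bar x)$, each time in the expansion obtained so far. This gives unbounded sets $H_0\supseteq H_1\supseteq\cdots$ and elements $r_m\in N$ such that $t_m(\bar x)\cap I=r_m\cap I$ for all increasing tuples $\bar x$ from $H_m$.

The sets $H_m\setminus[0,a)$, for $m\in\omega$ and $a\in N$, generate a filter. It is $\A$-convergent because $\SSy_I(N)\subseteq\A$. Apply Theorem 3.4 to this filter and the identity map of $N$. The new element $v$ lies above $N$, so the result is a cap.\eop

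\begin{stmt}{5.1.3.~Corollary.}
\cl{a} A countable model of $\EA$ in which $\mathbb N$ is not definable is isomorphic to the fixed point set of a proper initial self-embedding of $M$ iff it satisfies \textup{(T)} and \textup{(S)} for $I=\mathbb N$.
\cl{b} If $\mathbb N$ is strong in $M$, then every bounded $\Sigma_1$-elementary submodel in which $\mathbb N$ is not definable is isomorphic to such a fixed point set. If $M\models\IS_2$, boundedness is not needed.
\cl{c} If $M\models\PA$ and $I\subsetneq N\preceq M$, then a proper initial self-embedding realizes $(I,N)$ iff $I$ is strong or $\SSy_I(N)=\SSy_I(M)$. In particular $(I,M)$ is realized.
\end{stmt}

\noindent\textbf{Proof.} Combine Theorem 5.1 with Corollary 4.2 for (a), and with Remark 4.1.3 for (b) and (c).\eop

We turn to models of the opposite kind. For $n\in\omega$, call $N$ \emph{$n$-short over $I$} if $N\models\IS_n$ and there is a $\Pi_n$-formula $\pi(i,w)$ with parameters such that the partial function
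\[
f(i)=\text{the least $w$ with }N\models\pi(i,w)\qquad(i\in I)
\]
has cofinal range in $N$.

\begin{stmt}{5.2.~Theorem.}
If $N$ is $n$-short over $I$, then the following are equivalent:
\cl{1} A self-embedding of $M$ with bounded fixed point set realizes $(I,N)$.
\cl{2} Condition \textup{(T)} holds, $I$ is strong in $M$, and $X\cap I\in\A$ for every $\Sigma_{n+1}$-definable subset $X$ of $N$.
\cl{3} A proper initial self-embedding of $M$ realizes $(I,N)$.
\end{stmt}

\noindent\textbf{Proof.} Assume (1), and identify $N$ with $\Fix(j)$. Theorem 4.1 gives (T), and parts (a) and (c) of Theorem 3.2 give the assertion about $\Sigma_{n+1}$-definable sets. They also give a partial function $m$ coded in $M$ whose restriction to $I$ is $f$. The functions $m$ and $j(m)$ agree on $I$, hence below some $s>I$.

If $N\setminus I$ were downward cofinal in $M\setminus I$, we could take $s\in N$. The restriction of $m$ to $[0,s)$ would then be fixed, and its greatest value would bound the range of $f$ in $N$. This is impossible, so $I$ is strong by Theorem 3.1(a).

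Assume (2). Then (S) holds, and by Theorem 4.1 it remains to find a cap. The graph of the least witness function of $\pi$ is $\Sigma_{n+1}$ in $N$, so $f$ is $\A$-tame. Let $D$ be the set of $i\in\mathrm{dom}(f)$ such that $f(i)$ exceeds all earlier values of $f$. Since $(I,\A)\models\ACA$, we have $D\in\A$. For $i\in\mathrm{dom}(f)$, the least $i'$ with $f(i')\geq f(i)$ exists and belongs to $D$. So the restriction of $f$ to $D$ is strictly increasing and has cofinal range.

In particular $D$ has no greatest element, and is therefore unbounded in $I$. Apply Lemma 3.5 to this restriction, and then Theorem 3.4 to the identity map of $N$. The new element $v$ lies above $N$, so we obtain a cap.\eop

\head{5.2.1.~Remark.}Let $N$ be a bounded $\Sigma_1$-elementary submodel of $M$ that is $0$-short over $I$. Then (2) says just that $I$ is strong. This applies when $N=I\prec_{\Sigma_1}M$, and when $N$ includes $K^1(M;I\cup\{a\})$ as a cofinal subset for some $a$. The only $\Sigma_1$-elementary submodel of $M$ isomorphic to $K^1(M)$ is $K^1(M)$ itself. So we recover the embeddings of Theorem 1.1(b) and (c).

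\sect{6.~SUBMODELS THAT ARE NEVER FIXED POINT SETS}

By Theorem 3.2(b), $M$ codes information about which definable subsets of a fixed point set are bounded. We now build submodels in which this information determines an arbitrary irrational number.

\begin{stmt}{6.1.~Theorem.}
Let $n\in\omega$, let $M\models\IS_{n+1}$ be countable and nonstandard, and let $a\in M$. There are continuum many pairwise non-isomorphic bounded $\Sigma_{n+1}$-elementary submodels of $M$ that include $[0,a]$, satisfy $\IS_n$, and are not isomorphic to $\Fix(j)$ for any self-embedding $j$ of $M$.
\end{stmt}

\noindent\textbf{Proof.} We may assume that $a$ is nonstandard. Fix a $\Pi_n$-formula $\theta(i,z)$ that is universal in the following sense: each $\Pi_n$-formula $\pi(p,z)$ of the original language of arithmetic is equivalent in $M$ to $\theta(\langle e,p\rangle,z)$ for some standard $e$. Let $w(i)$ be the least $z$ with $\theta(i,z)$, if there is one. Let $\gamma(k,z)$ say that $z=\langle i,w(i)\rangle$ for some $i<k$. Since $i$ is given by a term in $z$, the formula $\gamma$ is equivalent in $\EA+\IS_n$ to a Boolean combination of $\Sigma_n$-formulae.

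Identify the rationals $q\in(0,1)$ with their standard codes, and let $k(q,b)$ be the term $2^{2^{\lfloor qb\rfloor}}$. For $N\models\EA+\IS_n$ and $b\in N$, put
\[
B(N,b)=\{q\in\mathbb Q\cap(0,1):\ \gamma(k(q,b),z)\text{ defines a bounded subset of }N\}.
\]
This is an isomorphism invariant of $(N,b)$.

\begin{stmt}{6.1.1.~Lemma.}
If $j$ is a self-embedding of $M$, $F=\Fix(j)\models\IS_n$ and $b\in F$, then $B(F,b)$ is the intersection of $\mathbb N$ with a definable subset of $M$.
\end{stmt}

\noindent\textbf{Proof.} If $F$ is bounded, apply parts (c) and (b) of Theorem 3.2 to the set $\{\langle q,z\rangle:F\models\gamma(k(q,b),z)\}$.

Suppose $F$ is cofinal. We check that $F\preceq_{\Sigma_n}M$, starting from Theorem 2.2(a). Let $1\leq l<n$ and assume $F\preceq_{\Sigma_l}M$. If $M\models\exists x\,\pi$, where $\pi$ is $\Pi_l$ with parameters in $F$, then $M\models\exists x<c\,\pi$ for some $c\in F$. By $\mathrm B\Sigma_l$, this is equivalent to the same $\Pi_l$-formula in both models, so it holds in $F$. Thus $F\preceq_{\Sigma_{l+1}}M$. It follows that $\gamma$ is absolute between $F$ and $M$, and cofinality gives $B(F,b)=B(M,b)$.\hfill$\square$~Lemma 6.1.1

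\begin{stmt}{6.1.2.~Lemma.}
Let $J$ be a proper cut of $M$ closed under multiplication, and let $N=K^{n+1}(M;J)$. Then $N$ is bounded in $M$. For $k\in N$, the formula $\gamma(k,z)$ defines a bounded subset of $N$ iff $k\in J$.
\end{stmt}

\noindent\textbf{Proof.} By Theorem 2.2(d), $\gamma$ is absolute between $N$ and $M$. For $i\in J$, the value $w(i)$ belongs to $N$ whenever it is defined. Conversely, let $x\in N$ be defined by $\exists y\,\pi(p,x,y)$, with $p\in J$ and $\pi\in\Pi_n$. The least pair $\langle x,y\rangle$ satisfying $\pi$ is $w(i)$ for some $i\in J$. So $\{w(i):i\in J\}$ is a cofinal subset of $N$.

By strong $\Sigma_{n+1}$-collection, each set $\{w(i):i<k\}$ is bounded in $M$, and so has a greatest element if it is nonempty. Taking $k>J$ shows that $N$ is bounded. If $k\in J$, the greatest element lies in $N$, so $\gamma(k,z)$ defines a bounded subset of $N$. If $k\in N\setminus J$, it holds of all the pairs $\langle i,w(i)\rangle$ with $i\in J$, and these are cofinal in $N$.\hfill$\square$~Lemma 6.1.2

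\medskip For irrational $\alpha\in(0,1)$, let
\[
J_\alpha=\{x\in M:x<k(q,a)\text{ for some rational }q\in(0,\alpha)\},
\qquad N_\alpha=K^{n+1}(M;J_\alpha).
\]
Since $a$ is nonstandard, $a<k(q,a)$ and $k(q,a)^2\leq k(q',a)$ whenever $q<q'$. So $J_\alpha$ is a proper cut that contains $a$ and is closed under multiplication. All the elements $k(q,a)$ lie in $N_\alpha$, and Lemma 6.1.2 gives
\[
B(N_\alpha,a)=\mathbb Q\cap(0,\alpha).
\]
The model $M$ has only countably many definable subsets. By Lemma 6.1.1, only countably many of the $N_\alpha$ are isomorphic to fixed point sets. A countable $N$ has only countably many sets $B(N,b)$, so each isomorphism type contains $N_\alpha$ for only countably many $\alpha$. The theorem follows.\eop

\head{6.2.~Remark.}The case $n=0$ answers \cite[Question 7.6]{BE}. If $I$ is strong and $a>I$, the submodels of Theorem 6.1 satisfy (T) and (S), so (C) cannot be dropped from Theorem 4.1. Being models of $\IS_n$, they have no $\Sigma_n$-definable proper cuts. Hence there is no $n$ for which the hypothesis of Theorem 5.1 can be restricted to $\Sigma_n$-definable cuts.

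\sect{7.~CLOSING REMARKS AND OPEN QUESTIONS}

\head{7.1.~Remark.}Let $j$ be a proper initial self-embedding of a countable $M\models\IS_1$. Then continuum many cuts are ranges of proper initial self-embeddings with exactly the same fixed points as $j$. This answers \cite[Question 7.4]{BE} positively.

Use Theorem 2.2(b) to choose a cofinal sequence $y_0<y_1<\cdots$ above $j(M)$, and initial self-embeddings $j_m$ that fix $[0,y_m]$ pointwise and satisfy $j_m(M)<y_{m+1}$. For $A=\{m_0<m_1<\cdots\}\subseteq\omega$, let $g_A=j_{m_0}\circ j_{m_1}\circ\cdots$. On each $[0,y_m]$ all but finitely many factors are the identity, so $g_A$ is a well-defined initial self-embedding. The maps $j$ and $j\circ g_A$ agree on $[0,y_0]$, which includes both their ranges. So they have the same fixed points.

Suppose $A$ and $A'$ first differ at $m\in A\setminus A'$, and put $g=g_{A\cap[0,m)}$. Then $g_A(M)<g(y_{m+1})=g_{A'}(y_{m+1})$. So the maps $j\circ g_A$ have pairwise distinct ranges.

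\head{7.2.~Remark.}Question 7.5 of \cite{BE} asks whether, for some $n$, every countable nonstandard model of $\IS_n$ has a proper initial self-embedding with $j(x)\leq x$ for all $x$. The answer is negative. If such a $j$ fixes $a$ and $x\leq a$, then $j(x)+j(a-x)=a$ forces $j(x)=x$. So $\Fix(j)$ is a cut, which is strong and $\Sigma_1$-elementary by Theorem 1.1(b). By \cite[Remark 5.1.1]{BE}, for each $n\geq1$ some countable nonstandard model of $\IS_n$ has no such cut.

\head{7.3.~Question.}\emph{Suppose $\mathbb N$ is strong in $M$, and every subset of $\mathbb N$ definable in $N$ is coded in $M$. Must $N$ have a cap for $I=\mathbb N$ when $\mathbb N$ itself is definable in $N$?}

\smallskip\noindent The proof of Theorem 5.2 gives a positive answer if $N$ is $n$-short for some $n$. By Corollary 5.1.3(a), an explicit list of the isomorphism types of fixed point sets of proper initial self-embeddings is now lacking only for models that define $\mathbb N$.

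\head{7.4.~Question.}\emph{For fixed $M$ and $I$, is the class of countable models that have a cap Borel?}

\end{document}
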